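\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\QGL}{\mathsf{QGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Fm}{\mathit{Fm}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\Suc}{\mathit{Suc}}
\newcommand{\Add}{\mathit{Add}}
\newcommand{\Mul}{\mathit{Mul}}
\newcommand{\Ar}{\mathit{Ar}}
\newcommand{\St}{\mathit{St}}
\newcommand{\Rk}{\mathit{Rk}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\hgt}{ht}

\title{Strong Global Completeness of the Predicate Modal Calculus $\QGL_\infty$, with Optimal Ordinal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

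\begin{document}
\maketitle
\sloppy

\begin{abstract}
P. Razumnyi and D. Shamkanov proved that $\QGL_\infty$, the predicate G\"odel--L\"ob calculus with non-well-founded derivations, is weakly complete for scattered spaces with constant domains. They asked whether it is strongly globally complete. We show that it is, for signatures of any cardinality. We also determine the predicate logic of every ordinal and every scattered metrizable space. For countable signatures that are not purely propositional, the least ordinals giving weak, strong local and strong global completeness are $\ck$, $\ck+1$ and $\omega_1$, respectively.
\end{abstract}

\section{Introduction}

The provability logic $\GL$ is the modal logic of scattered topological spaces, with $\Diamond$ read as the derived set operator \cite{esakia}. M. Abashidze \cite{abashidze} and A. Blass \cite{blass} showed that the single ordinal $\omega^\omega$ suffices for completeness. Strong completeness for local consequence also holds \cite{shehtman}, and for countable languages J. Aguilera and D. Fern\'andez-Duque \cite{afd} obtained it on $\omega^\omega+1$. Uncountable languages are treated in \cite{gsz,gz}. Global consequence, where the hypotheses are assumed at all worlds, requires infinitary derivations. D. Shamkanov \cite{shamkanov} proved that it is captured by non-well-founded derivations in $\GL$.

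Much less is known about the predicate version $\QGL$, which is Kripke incomplete by a theorem of F. Montagna \cite{montagna}. Recently, P. Razumnyi and D. Shamkanov \cite{rs} proved that its non-well-founded extension $\QGL_\infty$ proves exactly the formulas valid on scattered spaces with constant domains. Their theorem concerns provability without hypotheses, in a relational signature. They left strong global completeness open, and suggested that it might require passing from spaces to (pre)sheaves.

In this paper we prove strong global completeness for the original semantics. The signature may have any cardinality and may contain function symbols, and global and local hypotheses may be present together (Theorem \ref{main}). For countable signatures the countermodels can be taken on countable ordinals, while for uncountable ones ordinals do not suffice. We then ask which individual spaces give completeness. If $X$ is an ordinal or a scattered metrizable space, its predicate logic depends only on its Cantor--Bendixson height, and we describe this logic syntactically (Theorem \ref{logics}). For a countable signature with a predicate symbol of positive arity, $\QGL_\infty$ is weakly complete for $X$ if and only if the height is at least $\ck$, the first non-computable ordinal. Strong local completeness requires exactly height $>\ck$, and strong global completeness exactly height $\geqslant\omega_1$ (Theorem \ref{bounds}).

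The construction behind the lower bounds also answers the two complexity questions of \cite{rs}. Provability in $\QGL_\infty$ is $\Sigma^1_1$-complete, and provability by computable derivations is $\Sigma^0_3$-complete (Theorem \ref{complexity}). It is reported in \cite{rs}, without a reference, that one of these questions has apparently been answered already, so we claim no priority for the corresponding half of that theorem.

Our models are built by attaching a new root to countermodels for finite parts of its theory. This device comes from \cite{shehtman,afd}, and its constant-domain form from \cite[Lemma 5]{rs}. We do not use the sequent calculus of \cite{rs}. Instead we combine the device with Henkin's construction, in an induction along a transfinite sequence of approximations to derivability. The lower bounds use a variant of S. Kripke's simulation of relations by unary predicates \cite{kripke}; see \cite{rybshk,rybakov} for undecidability results obtained in this way for $\QGL$ and for logics of Kripke frames.

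The approximations are defined in \S\ref{s1}, and soundness is proved in \S\ref{s2}. Strong global completeness is the subject of \S\ref{s3}. Individual spaces are considered in \S\ref{s4}, and the lower bounds in \S\ref{s5}. The concluding section contains a negative observation on arithmetical completeness and some questions.

\section{Non-well-founded derivations}
\label{s1}

Fix a signature $\Omega$ consisting of any number of predicate and function symbols. Arity $0$ is allowed, and there is no equality. The set $\Fm$ of formulas is generated from atomic formulas and $\bot$ by $\to$, $\Box$ and $\forall$, and the other connectives are abbreviations. We identify formulas that differ only in the names of bound variables. This does not affect derivability, since such formulas are provably equivalent. The axioms of $\QGL$ are the propositional tautologies and the formulas
\begin{gather*}
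\Box(A\to B)\to(\Box A\to\Box B),\qquad \Box(\Box A\to A)\to\Box A,\\
\forall x\,A\to A[x\mapsto t],\qquad \forall x\,(A\to B)\to(A\to\forall x\,B)\quad(x\text{ not free in }A).
\end{gather*}
The rules are modus ponens ($\mathsf{mp}$), generalization ($\mathsf{gen}$) and necessitation ($\mathsf{nec}$). Recall that $\QGL\vdash\Box A\to\Box\Box A$.

An \emph{$\infty$-derivation} is a possibly infinite tree of formulas, built by these rules, in which every infinite branch passes through infinitely many applications of ($\mathsf{nec}$). Its \emph{main fragment} consists of the vertices not separated from the root by an application of ($\mathsf{nec}$). This fragment is finite by K\H{o}nig's lemma.

Throughout, $\Sigma$ and $\Gamma$ are sets of sentences. Hypotheses with parameters are covered by adding constants to $\Omega$. Following \cite{shamkanov}, we write $\Sigma;\Gamma\vdash A$ if $A$ has an $\infty$-derivation in which every leaf that is not an axiom belongs to $\Gamma$ if it lies in the main fragment, and to $\Sigma$ otherwise. Thus $\emptyset;\Gamma\vdash A$ is \emph{local} derivability and $\Sigma;\Sigma\vdash A$ is \emph{global} derivability. An $\infty$-derivation whose leaves are all axioms is an \emph{$\infty$-proof}, and $\QGL_\infty\vdash A$ means $\emptyset;\emptyset\vdash A$.

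For $\Theta\subset\Fm$, put $\Box\Theta=\{\Box B\mid B\in\Theta\}$. Let $\Cl(\Theta)$ be the closure of $\Theta$ and the axioms under ($\mathsf{mp}$) and ($\mathsf{gen}$). We define
\[
L^\Sigma_0=\Fm,\qquad L^\Sigma_\alpha=\bigcap_{\beta<\alpha}\Cl(\Sigma\cup\Box L^\Sigma_\beta)\quad(\alpha>0).
\]
This sequence is non-increasing, so $L^\Sigma_{\alpha+1}=\Cl(\Sigma\cup\Box L^\Sigma_\alpha)$. As soon as $L^\Sigma_{\alpha+1}=L^\Sigma_\alpha$, it becomes constant, and we denote its final value by $L^\Sigma_\infty$. By induction, any set $Y$ with $Y\subset\Cl(\Sigma\cup\Box Y)$ is contained in every $L^\Sigma_\alpha$. This applies to the set of theorems of $\QGL$, and therefore
\begin{equation}\label{qgl}
\QGL\vdash B\ \Longrightarrow\ B\in\Cl(\Box L^\Sigma_\alpha).
\end{equation}

\begin{lem}\label{unfold}
$\Sigma;\Gamma\vdash A$ if and only if $A\in\Cl(\Gamma\cup\Box L^\Sigma_\infty)$.
\end{lem}
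\begin{proof}
Let $Y=\{B\mid \Sigma;\Sigma\vdash B\}$. If $\Sigma;\Gamma\vdash A$, the main fragment of the derivation shows that $A\in\Cl(\Gamma\cup\Box Y)$. The case $\Gamma=\Sigma$ gives $Y\subset\Cl(\Sigma\cup\Box Y)$. Hence $Y\subset L^\Sigma_\infty$, which proves one implication.

Conversely, for each $B\in L^\Sigma_\infty$ choose a finite derivation $\delta_B$ of $B$ from $\Sigma\cup\Box L^\Sigma_\infty$ by ($\mathsf{mp}$) and ($\mathsf{gen}$). Start with such a derivation of $A$ from $\Gamma\cup\Box L^\Sigma_\infty$. Above each leaf $\Box B$ with $B\in L^\Sigma_\infty$, attach $\delta_B$ by ($\mathsf{nec}$), and repeat this $\omega$ times. An infinite branch of the resulting tree passes through infinitely many finite pieces, and so through infinitely many applications of ($\mathsf{nec}$). Thus $\Sigma;\Gamma\vdash A$.
\end{proof}

In particular, $L^\emptyset_\infty$ is the set of theorems of $\QGL_\infty$.

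\section{Topological semantics}
\label{s2}

A space $X$ is \emph{scattered} if each of its nonempty subspaces has an isolated point. Neighborhoods are open, and a \emph{punctured neighborhood} of $w$ is a neighborhood with $w$ removed. The \emph{rank} $\rho(w)$ is the largest $\alpha$ such that $w$ belongs to the $\alpha$-th Cantor--Bendixson derivative of $X$. The \emph{height} of $X$ is $\hgt X=\sup_{w\in X}(\rho(w)+1)$. We use the following standard facts.
\begin{itemize}
\item Ranks do not change in open subspaces.
\item The points of rank less than $\rho(w)$ form a punctured neighborhood of $w$.
\item Every neighborhood of $w$ contains points of all ranks less than $\rho(w)$.
\end{itemize}

Ordinals carry the interval topology. We put $K_\gamma=[1,\omega^\gamma]$. The point $\omega^\gamma$ has rank $\gamma$, and all other points of $K_\gamma$ have smaller rank. Every interval $(\mu,\mu+\omega^\gamma]$ is a clopen copy of $K_\gamma$. A nonzero ordinal $\lambda$ of rank $\gamma$ has a base of neighborhoods of this form with $\mu+\omega^\gamma=\lambda$.

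A \emph{model} on a scattered space $X$ is a triple $\M=(X,D,\xi)$. The \emph{domain} $D$ is a nonempty set with an operation for each function symbol, and it is the same at all worlds. For each world $w\in X$, the valuation $\xi_w$ interprets the predicate symbols on $D$. The relation $\M,w,h\vDash A$, where $h$ assigns elements of $D$ to variables, is defined by the classical clauses together with
\[
\M,w,h\vDash\Box A\iff \M,v,h\vDash A\text{ for all $v$ in some punctured neighborhood of $w$}.
\]
For relational signatures this is the semantics of \cite{rs}. A formula is \emph{true at $w$} if it holds at $w$ under all assignments. Note that $\Box^n\bot$ is true exactly at the worlds of rank less than $n$. A transitive, conversely well-founded relation yields a scattered space whose open sets are the upward closed sets. On such a space $\Box$ has its usual relational meaning, and we speak of \emph{Kripke models}.

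We write $\Sigma;\Gamma\vDash_X A$ if, in every model on $X$, the formula $A$ is true at each world $w$ such that $\Gamma$ is true at $w$ and $\Sigma$ is true throughout some punctured neighborhood of $w$. We write $\Sigma;\Gamma\vDash A$ if this holds for all scattered $X$. A formula is \emph{valid on $X$} if $\emptyset;\emptyset\vDash_XA$.

A \emph{$d$-map} is a continuous open map with discrete fibers \cite{beg}. The inclusion of an open subspace is an example.

\begin{lem}\label{transfer}
Let $\M=(X,D,\xi)$ be a model.
\begin{itemize}
\item[(a)] If $f\colon X'\to X$ is a $d$-map of scattered spaces and $\M'=(X',D,(\xi_{f(w)})_{w\in X'})$, then $\M',w,h\vDash A\iff\M,f(w),h\vDash A$.
\item[(b)] If $e\colon D'\to D$ is a surjective homomorphism and $\M'=(X,D',\xi')$, where $\xi'_w(P)$ is the inverse image of $\xi_w(P)$ under $e$, then $\M',w,h\vDash A\iff\M,w,e\circ h\vDash A$.
\end{itemize}
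\end{lem}
\begin{proof}
Both parts follow by induction on $A$. For the modal step of (a), note that the image of a punctured neighborhood of $w$ contains a punctured neighborhood of $f(w)$, since $f$ is open. The preimage of a punctured neighborhood of $f(w)$ contains one of $w$, since $f$ is continuous and has discrete fibers. The quantifier step of (b) uses the surjectivity of $e$.
\end{proof}

Passing to open subspaces, we see that $\Sigma;\Sigma\vDash A$ is the usual global consequence: $A$ is true everywhere in each model in which $\Sigma$ is true everywhere.

\begin{lem}\label{levels}
Suppose that $\Sigma$ is true at all worlds of rank less than $\alpha$ in a model $\M$.
\begin{itemize}
\item[(a)] Every formula in $L^\Sigma_\alpha$ is true at all worlds of rank less than $\alpha$.
\item[(b)] If $\rho(w)\leqslant\alpha$ and $\Gamma$ is true at $w$, then every formula in $\Cl(\Gamma\cup\Box L^\Sigma_\alpha)$ is true at $w$.
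\end{itemize}
\end{lem}
\begin{proof}
We use induction on $\alpha$. For a world of rank $\beta<\alpha$, part (a) follows from part (b) for $\beta$, with $\Gamma=\Sigma$. Now let $\rho(w)\leqslant\alpha$. By (a), the set $L^\Sigma_\alpha$ is true throughout a punctured neighborhood of $w$, so $\Box L^\Sigma_\alpha$ is true at $w$. The modal axioms are valid on scattered spaces \cite{esakia}. The quantifier axioms are valid because the value of a term does not depend on the world. Finally, ($\mathsf{mp}$) and ($\mathsf{gen}$) preserve truth at $w$. This proves (b).
\end{proof}

\begin{prop}[soundness]\label{sound}
If $\Sigma;\Gamma\vdash A$, then $\Sigma;\Gamma\vDash A$.
\end{prop}
\begin{proof}
Let $\Gamma$ be true at $w$, and $\Sigma$ throughout a punctured neighborhood of $w$. After restricting the model to this neighborhood together with $w$, apply Lemma \ref{unfold} and Lemma \ref{levels}(b) with $\alpha=\rho(w)$.
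\end{proof}

\section{Strong global completeness}
\label{s3}

The next proposition is a converse of Lemma \ref{levels}(b). Put $\kappa=|\Omega|+\aleph_0$.

\begin{prop}\label{existence}
Suppose that $A\notin\Cl(\Gamma\cup\Box L^\Sigma_\alpha)$. Then there are a model $\M$, with a domain of cardinality at most $\kappa$, and a world $r$ such that
\begin{itemize}
\item all worlds have rank at most $\alpha$;
\item $\Sigma$ is true at all worlds other than $r$;
\item $\Gamma$ is true at $r$, and $A$ is not.
\end{itemize}
If $\Omega$ is countable, the space can be taken to be $K_\gamma$ for a countable $\gamma\leqslant\alpha$, with $r=\omega^\gamma$.
\end{prop}
\begin{proof}
We argue by induction on $\alpha$, for all $\Gamma$ and $A$ simultaneously. Let $\Theta=\Gamma\cup\Box L^\Sigma_\alpha$.

Step 1: the theory of the root. Let $C$ be a set of $\kappa$ new constants, and let $D$ be the algebra of closed terms of $\Omega\cup C$. Then $|D|=\kappa$, and $D$ is the free $\Omega$-algebra on $C$. The calculus defining $\Cl$ contains classical predicate logic and has only the rules ($\mathsf{mp}$) and ($\mathsf{gen}$). So it satisfies the deduction theorem for sentences, and in a finite derivation new constants can be replaced with fresh variables.

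Let $A'$ result from $A$ by replacing its free variables with distinct constants from $C$. By the preceding remarks, $\neg A'$ is consistent, in this calculus, with the sentences in $\Cl(\Theta)$. Henkin's construction extends these sentences and $\neg A'$ to a maximal consistent set $H$ of $(\Omega\cup C)$-sentences with witnesses in $C$. Thus $\bot\notin H$ and
\begin{equation}\label{henkin}
\begin{aligned}
(B\to B')\in H&\iff B\notin H\text{ or }B'\in H,\\
\forall x\,B\in H&\iff B[x\mapsto t]\in H\text{ for all }t\in D.
\end{aligned}
\end{equation}
Since $\Cl(\Theta)$ is closed under ($\mathsf{gen}$), all closed instances of its members belong to $H$.

Step 2: the models below the root. Let $I$ be the set of pairs $(S,B)$, where $S$ is a finite set of $(\Omega\cup C)$-sentences with $\Box S\subset H$, and $B$ is a sentence with $\Box B\notin H$. Fix $i=(S,B)\in I$. Let $c_1,\dots,c_n$ be the constants from $C$ that occur in $S$ or $B$. Replace them with distinct fresh variables $y_1,\dots,y_n$, and call the results $S^\circ$ and $B^\circ$. Consider the $\Omega$-formula
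\[
F=\Bigl(\bigwedge S^\circ\wedge\bigwedge\Box S^\circ\Bigr)\to B^\circ .
\]
We claim that $F\notin L^\Sigma_\alpha$. Otherwise $\Box F\in\Theta$. Since $\QGL$ proves $\Box F\to(\bigwedge\Box S^\circ\to\Box B^\circ)$, it follows from (\ref{qgl}) that $\bigwedge\Box S^\circ\to\Box B^\circ$ belongs to $\Cl(\Theta)$. Its closed instance $\bigwedge\Box S\to\Box B$ then belongs to $H$, contrary to $(S,B)\in I$.

Hence $F\notin\Cl(\Sigma\cup\Box L^\Sigma_\beta)$ for some $\beta<\alpha$. Apply the induction hypothesis to $\beta$, with $\Gamma=\Sigma$. We get a model with a domain $D_i$ of cardinality at most $\kappa$, in which $\Sigma$ is true everywhere, all ranks are less than $\alpha$, and $F$ fails at a world $r_i$ under an assignment $h$.

Choose a surjection $C\to D_i$ that sends each $c_j$ to $h(y_j)$, and extend it to a homomorphism $D\to D_i$. By Lemma \ref{transfer}(b), we obtain a model on the same space with domain $D$, in which we let each constant from $C$ denote itself. In this model $\Sigma$ is true everywhere, $S\cup\Box S$ is true at $r_i$, and $B$ is false at $r_i$. Since $S$ is finite, it is true throughout a neighborhood $X_i$ of $r_i$. Let $\M_i$ be the restriction to $X_i$. Then all ranks in $X_i$ are less than $\alpha$, and
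\begin{equation}\label{children}
\Sigma\cup S\text{ is true everywhere in }\M_i,\qquad B\text{ is false at }r_i.
\end{equation}
If $\Omega$ is countable, we can choose $X_i$ homeomorphic to $K_{\gamma_i}$ for a countable $\gamma_i$.

Step 3: the space. We construct a space $X$ that consists of a point $r$ and of disjoint open copies of spaces $X_i$, so that for every sentence $B$:
\begin{itemize}
\item[(i)] if $\Box B\in H$, some punctured neighborhood of $r$ is a union of copies of spaces $X_{(S,B')}$ with $B\in S$;
\item[(ii)] if $\Box B\notin H$, every neighborhood of $r$ contains a copy of some point $r_{(S,B)}$.
\end{itemize}
If $I=\emptyset$, then $H$ contains all sentences $\Box B$, and we take $X=\{r\}$, which is a copy of $K_0$. Suppose that $I\neq\emptyset$.

Case 1. The signature is uncountable. Use one copy of each $X_i$. Declare $U\subset X$ open if each $U\cap X_i$ is open in $X_i$ and, when $r\in U$, there is a finite $S_0$ with $\Box S_0\subset H$ such that $X_{(S,B)}\subset U$ for all $(S,B)\in I$ with $S\supset S_0$. This is a topology, because the union of two such sets $S_0$ is again one. For (i), take $S_0=\{B\}$. For (ii), use the pair $(S_0,B)$.

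Case 2. The signature is countable. Let $E_0,E_1,\dots$ list the sentences $E$ with $\Box E\in H$; there is one, namely $\top$. Let $B_0,B_1,\dots$ list the sentences $B$ with $\Box B\notin H$, each infinitely often. Put
\[
i_n=(\{E_0,\dots,E_n\},B_n),\qquad \lambda_0=0,\qquad\lambda_{n+1}=\lambda_n+\omega^{\gamma_{i_n}},\qquad r=\sup_n\lambda_n .
\]
Take $X=[1,r]$, with $(\lambda_n,\lambda_{n+1}]$ as the copy of $X_{i_n}$. For $B=E_k$, the interval $(\lambda_k,r)$ witnesses (i). Every neighborhood of $r$ contains all but finitely many of the copies, which gives (ii).

In both cases $X$ is scattered, since each nonempty subset other than $\{r\}$ meets a scattered open subspace. All points other than $r$ have rank less than $\alpha$, so $\rho(r)\leqslant\alpha$.

Step 4: the model. Let $\M$ be the model on $X$ with domain $D$ that agrees with $\M_i$ on each copy of $X_i$ and has
\[
\xi_r(P)=\{(t_1,\dots,t_n)\mid P(t_1,\dots,t_n)\in H\}.
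\]
By Lemma \ref{transfer}(a), statement (\ref{children}) remains true in the copies. In particular, $\Sigma$ is true at all worlds other than $r$.

We check, by induction on the number of logical symbols, that a sentence is true at $r$ if and only if it belongs to $H$. The atomic case holds by definition. The cases of $\bot$, $\to$ and $\forall$ follow from (\ref{henkin}), since each element of $D$ is the value of a closed term. If $\Box B\in H$, then $\Box B$ is true at $r$ by (i) and (\ref{children}). If $\Box B\notin H$, it is false at $r$ by (ii) and (\ref{children}).

Hence $\Gamma$ is true at $r$ and $A'$ is false there. It remains to forget the constants from $C$ and, in Case 2, to restrict $\M$ to a neighborhood of $r$ homeomorphic to $K_{\rho(r)}$.
\end{proof}

\begin{thm}[strong global completeness]\label{main}
For every signature, all sets of sentences $\Sigma$ and $\Gamma$, and every formula $A$,
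\[
\Sigma;\Gamma\vdash A\iff\Sigma;\Gamma\vDash A .
\]
If the signature is countable, it suffices to consider models on countable ordinals with countable domains.
\end{thm}
\begin{proof}
Soundness is Proposition \ref{sound}. Suppose that $\Sigma;\Gamma\nvdash A$, and choose $\alpha$ with $L^\Sigma_\alpha=L^\Sigma_\infty$. By Lemma \ref{unfold}, Proposition \ref{existence} applies and gives a countermodel. The space $K_\gamma$ is homeomorphic to the ordinal $\omega^\gamma+1$ if $\gamma>0$, and to $1$ if $\gamma=0$.
\end{proof}

The main theorem of \cite{rs} is the case where $\Omega$ is relational and $\Sigma=\Gamma=\emptyset$.

\section{Ordinals and metrizable spaces}
\label{s4}

We first show that ordinals do not suffice for uncountable signatures. This contrasts with local consequence in $\GL$, for which ordinals still suffice with $\aleph_1$ propositional variables \cite{gz}.

\begin{prop}\label{uncountable}
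Let $\Omega$ be uncountable and contain a predicate symbol $P$ of positive arity. Then there is a set $\Sigma$ such that $\Sigma;\Sigma\nvdash\Box\bot$, but $\Sigma;\Sigma\vDash_\Lambda\Box\bot$ for every ordinal $\Lambda$.
\end{prop}
\begin{proof}
There are non-modal sentences $E_\mu$ and valuations $\xi_\mu$ on a common domain, for $\mu<\omega_1$, such that $\xi_\mu$ makes $E_\nu$ true exactly when $\mu=\nu$. Indeed, if there are uncountably many predicate symbols $P_\mu$, take $E_\mu=\exists x\,P_\mu(x,\dots,x)$. Otherwise there are uncountably many function symbols $f_\mu$. In this case interpret $f_\mu$ on the domain $\omega_1$ as the constant $\mu$, and take $E_\mu=\exists x\,P(t_\mu,\dots,t_\mu)$, where $t_\mu=f_\mu(x,\dots,x)$. Put
\[
\Sigma=\{\Box\Box\bot\}\cup\{\Diamond\top\to\Diamond E_\mu\mid\mu<\omega_1\}\cup\{\neg(E_\mu\wedge E_\nu)\mid\mu<\nu<\omega_1\}.
\]
Consider the Kripke model whose root has the valuation $\xi_0$ and sees $\omega_1$ endpoints with the valuations $\xi_\mu$. Here $\Sigma$ is true everywhere and $\Box\bot$ is false at the root, so $\Sigma;\Sigma\nvdash\Box\bot$.

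Now suppose that, on an ordinal, $\Sigma$ is true in a neighborhood of $w$ and $\Box\bot$ is false at $w$. Then $\rho(w)=1$, so the neighborhood can be taken countable. But each of the $\aleph_1$ pairwise incompatible sentences $E_\mu$ is true somewhere in it, a contradiction.
\end{proof}

From now on we write $L_\alpha$ for $L^\emptyset_\alpha$. Lemma \ref{levels}(a) and Proposition \ref{existence} give
\begin{equation}\label{semantic}
A\in L_\alpha\iff A\text{ is true at all worlds of rank less than $\alpha$ in all models}.
\end{equation}
In particular, whether $A\in L_\alpha$ does not depend on the symbols of $\Omega$ that do not occur in $A$.

\begin{lem}\label{spector}
$L_{\ck}=L_\infty$.
\end{lem}
\begin{proof}
By the last remark we may assume that $\Omega$ is finite, and identify formulas with natural numbers. The operator $\Psi(N)=\Fm\setminus\Cl(\Box(\Fm\setminus N))$ is monotone and arithmetical. The sets $N_\alpha=\Fm\setminus L_\alpha$ satisfy $N_\alpha=\bigcup_{\beta<\alpha}\Psi(N_\beta)$. By C. Spector's theorem \cite{spector}, for any monotone $\Pi^1_1$ operator on sets of natural numbers, the stage $N_{\ck}$ of this induction is a fixed point.
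\end{proof}

The next lemma lets us move countermodels from $K_\gamma$ to other spaces. We use R. Telg\'arsky's theorem \cite{telgarsky} that every open cover of a scattered metrizable space has a refinement consisting of pairwise disjoint open sets. It implies that the clopen sets form a base. For similar uses of this theorem in propositional modal logic, see \cite{bblm}.

\begin{lem}\label{dmap}
Let $X$ be an ordinal or a scattered metrizable space, and let $\gamma<\hgt X$ be countable. Then some open subspace of $X$ has a $d$-map onto $K_\gamma$.
\end{lem}
\begin{proof}
The space $X$ has a point of rank $\gamma$. If $X$ is an ordinal, this point has a neighborhood homeomorphic to $K_\gamma$. So let $X$ be metrizable.

Call an open set a \emph{cell of rank $\delta$} if it has exactly one point of rank $\delta$ and all its other points have smaller rank. Every point of rank $\delta$ has arbitrarily small clopen neighborhoods that are cells of rank $\delta$. Also, every open set $V$ is a disjoint union of cells, by induction on $\hgt V$. Indeed, cover $V$ by cells contained in $V$ and take a disjoint open refinement. Each of its members is either a cell or has height less than $\hgt V$.

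It suffices to prove, by induction on countable $\gamma$, that each cell $V$ of rank $\gamma$ has a $d$-map onto $K_\gamma$. For $\gamma=0$, both spaces are singletons. Let $\gamma>0$, and choose $\gamma_0\leqslant\gamma_1\leqslant\dots$ with $\sup_n(\gamma_n+1)=\gamma$. Then $\sum_n\omega^{\gamma_n}=\omega^\gamma$, so $K_\gamma\setminus\{\omega^\gamma\}$ splits into consecutive clopen intervals $J_n$ homeomorphic to $K_{\gamma_n}$.

Let $w$ be the point of rank $\gamma$ in $V$. Choose a base $V=V_0\supset V_1\supset\dots$ at $w$, consisting of sets clopen in $V$, such that $V_n\setminus V_{n+1}$ contains a point of rank $\gamma_n$. Remove from $V_n\setminus V_{n+1}$ a clopen cell of rank $\gamma_n$, and partition the rest into cells. By the induction hypothesis, the removed cell has a $d$-map onto $J_n$. Each of the other cells has some rank $\delta<\gamma$. It therefore has a $d$-map onto an open copy of $K_\delta$ in some $J_k$ with $k\geqslant n$ and $\gamma_k\geqslant\delta$.

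Let $f$ be the union of all these maps, extended by $f(w)=\omega^\gamma$. Since the cells are open and disjoint, $f$ has discrete fibers and is continuous and open away from $w$. Finally, $f(V_n)=\{\omega^\gamma\}\cup\bigcup_{k\geqslant n}J_k$, so $f$ is continuous and open at $w$.
\end{proof}

\begin{prop}\label{onX}
Let $\Omega$ be countable, and let $X$ be an ordinal or a scattered metrizable space. Suppose that $A\notin\Cl(\Gamma\cup\Box L^\Sigma_\alpha)$, and that $\alpha<\hgt X$ or $\omega_1\leqslant\hgt X$. Then $\Sigma;\Gamma\nvDash_XA$.
\end{prop}
\begin{proof}
Proposition \ref{existence} gives a countermodel on $K_\gamma$ for a countable $\gamma<\hgt X$. Pull it back along a $d$-map $f$ from Lemma \ref{dmap}, and choose the valuations at the remaining points of $X$ arbitrarily. Let $f(w)=\omega^\gamma$. By Lemma \ref{transfer}(a), $\Gamma$ is true at $w$ and $A$ is not. Some punctured neighborhood of $w$ lies in the domain of $f$ and avoids the fiber of $w$, and $\Sigma$ is true throughout it.
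\end{proof}

\begin{thm}[logics of individual spaces]\label{logics}
For any signature, the set of formulas valid on an ordinal or a scattered metrizable space $X$ is $L_{\hgt X}$. If $\hgt X\geqslant\ck$, this is the set of theorems of $\QGL_\infty$.
\end{thm}
\begin{proof}
The formulas in $L_{\hgt X}$ are valid on $X$ by (\ref{semantic}). Let $A\notin L_{\hgt X}$. We may assume that $\Omega$ is finite. Then $A\notin\Cl(\Box L_\alpha)$ for some $\alpha<\hgt X$, and Proposition \ref{onX} applies. The last assertion follows from Lemmas \ref{unfold} and \ref{spector}.
\end{proof}

\section{Lower bounds}
\label{s5}

In this section $\Omega$ contains a predicate symbol $P$ of positive arity. We abbreviate $P(x,\dots,x)$ to $P(x)$.

Let $W\subset\omega\times\omega$. A \emph{$W$-path from $m$} is an infinite sequence $m=m_0,m_1,\dots$ with $(m_k,m_{k+1})\in W$ for all $k$. If there is none, we call $m$ \emph{grounded in $W$} and put $|m|_W=\sup\{|n|_W+1\mid(m,n)\in W\}$. Let $W_e$ be the $e$-th computably enumerable binary relation. We use two standard facts \cite{rogers}. Every ordinal below $\ck$ has the form $|m|_{W_e}$, and the set of pairs $(e,m)$ such that there is a $W_e$-path from $m$ is $\Sigma^1_1$-complete.

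\begin{lem}\label{coding}
There are sentences $Q_n$ and $\Phi_{e,n}$, computable from their indices and containing no symbol of $\Omega$ except $P$, with the following properties.
\begin{itemize}
\item[(a)] If $(m,n)\in W_e$, then $\QGL\vdash\Phi_{e,m}\to\Diamond\Phi_{e,n}$.
\item[(b)] If $m$ is grounded in $W_e$, then $\Phi_{e,m}$ is true at some world of a Kripke model with domain $\omega$.
\item[(c)] If $m$ is grounded in an arbitrary relation $W$, there is a model in which $Q_m$ is true somewhere and $Q_k\to\Diamond Q_n$ is true everywhere for all $(k,n)\in W$.
\end{itemize}
\end{lem}
\begin{proof}
We begin in an auxiliary classical language with predicates $\Zero$, $\Suc$, $\Add$ and $\Mul$. Their standard interpretations on $\omega$ are $\{0\}$ and the graphs of successor, addition and multiplication. Let $\Ar$ be the conjunction of the universal closures of
\begin{gather*}
\exists x\,\Zero(x),\qquad\exists y\,\Suc(x,y),\qquad\Zero(z)\to\Add(x,z,x)\wedge\Mul(x,z,z),\\
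\Add(x,y,z)\wedge\Suc(y,y')\wedge\Suc(z,z')\to\Add(x,y',z'),\\
\Mul(x,y,z)\wedge\Suc(y,y')\wedge\Add(z,x,z')\to\Mul(x,y',z').
\end{gather*}
Put $N_0(x)=\Zero(x)$ and $N_{n+1}(x)=\exists y\,(N_n(y)\wedge\Suc(y,x))$. Suppose that $N_m(a)$ holds in a model of $\Ar$. Then there is an infinite sequence $(a_k)$ with $a_m=a$, $\Zero(a_0)$ and $\Suc(a_k,a_{k+1})$ for all $k$. By the last three axioms, $k\mapsto a_k$ is a homomorphism from the standard structure.

By Matiyasevich's theorem \cite{matiyasevich}, the relation $(x,y)\in W_z$ is Diophantine. Hence it is defined in the standard structure by a formula $\delta(z,x,y)$ built from atoms by $\wedge$ and $\exists$; an equation $u=v$ can be written as $\exists u'\,(\Zero(u')\wedge\Add(u,u',v))$. Let $\delta_e(x,y)=\exists z\,(N_e(z)\wedge\delta(z,x,y))$. Homomorphisms preserve such formulas. So, for $(m,n)\in W_e$, classical predicate logic proves
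\begin{equation}\label{arith}
\Ar\wedge N_m(x)\to\exists y\,(N_n(y)\wedge\delta_e(x,y)).
\end{equation}

Next we eliminate the auxiliary predicates. The sentence $\Rk_l=\Diamond^l\top\wedge\Box^{l+1}\bot$ says that the rank is $l$, and $G=\Diamond^{10}\top$ says that it is at least $10$. Assign to $\Zero$, $\Suc$, $\Add$, $\Mul$ the \emph{blocks} $\{0\}$, $\{1,2\}$, $\{3,4,5\}$, $\{6,7,8\}$, respectively. For a predicate $R$ with block $\{p,\dots,q\}$, we henceforth read $R(y_p,\dots,y_q)$ as
\begin{equation}\label{atoms}
\Box\Bigl(\bigwedge_{l=p}^{q}\Diamond(\Rk_l\wedge P(y_l))\to G\Bigr).
\end{equation}
Then (\ref{arith}) becomes a theorem of $\QGL$. Since (\ref{atoms}) begins with $\Box$, transitivity and the principle $\exists y\,\Box B\to\Box\exists y\,B$ give, by induction on $n$,
\begin{equation}\label{persist}
\QGL\vdash N_n(x)\to\Box N_n(x).
\end{equation}
Define
\begin{gather*}
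\St_e=\forall x\,\bigl(G\wedge P(x)\to\Ar\wedge\forall y\,(\delta_e(x,y)\to\Diamond(G\wedge P(y)))\bigr),\\
Q_n=\exists x\,(N_n(x)\wedge G\wedge P(x)),\qquad\Phi_{e,n}=\St_e\wedge\Box\St_e\wedge Q_n .
\end{gather*}

To prove (a), reason in $\QGL$ from $\Phi_{e,m}$. Take $x$ with $N_m(x)\wedge G\wedge P(x)$. By $\St_e$ and (\ref{arith}), there is $y$ with $N_n(y)$ and $\Diamond(G\wedge P(y))$. By (\ref{persist}), we get $\Diamond Q_n$. Since $\Box\St_e$ implies $\Box(\St_e\wedge\Box\St_e)$, we obtain $\Diamond\Phi_{e,n}$.

For (b) and (c), let $m$ be grounded in $W$. We build a Kripke model with domain $\omega$, in which all function symbols denote the constant $0$. It has two kinds of worlds.
\begin{itemize}
\item For each auxiliary predicate $R$, with block $\{p,\dots,q\}$, and each tuple $(a_p,\dots,a_q)$ \emph{outside} its standard interpretation, take a separate chain of ten worlds, with levels $0,\dots,9$. Each of them sees exactly the lower levels of its own chain. At a level $l$ in the block, $P$ holds only of $a_l$. At the other levels, $P$ is empty.
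\item For each $k$ reachable from $m$ in zero or more $W$-steps, take a world $u_k$ at which $P$ holds only of $k$. It sees all worlds of all chains, and it sees $u_n$ if $n$ is reachable from $k$ in one or more $W$-steps.
\end{itemize}
The accessibility relation is transitive and conversely well-founded. A chain world of level $l$ has rank $l$, so $G$ is true exactly at the worlds $u_k$. At $u_k$, formula (\ref{atoms}) fails for a tuple if and only if a chain was introduced for $R$ and this tuple. Thus the auxiliary predicates have their standard meaning at every $u_k$.

It follows that $Q_n$ is true at $u_n$, if this world exists, and nowhere else. This proves (c). If $W=W_e$, then $\St_e$ is true at every $u_k$, and it is vacuously true in the chains. Hence $\Phi_{e,m}$ is true at $u_m$, which proves (b).
\end{proof}

If $\Diamond B$ is true at $w$, where $B$ is a sentence, then $B$ is true at a world of smaller rank. So, for $m$ grounded in $W_e$, part (a) and induction on $|m|_{W_e}$ show that in every model
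\begin{equation}\label{rank}
\Phi_{e,m}\text{ is true at }w\ \Longrightarrow\ \rho(w)\geqslant|m|_{W_e}.
\end{equation}

We say that $\QGL_\infty$ is \emph{strongly globally complete for $X$} if $\Sigma;\Gamma\vDash_XA$ always implies $\Sigma;\Gamma\vdash A$. \emph{Strong local completeness} is the case $\Sigma=\emptyset$, and \emph{weak completeness} is the case $\Sigma=\Gamma=\emptyset$.

\begin{thm}[optimal bounds]\label{bounds}
Let $\Omega$ be countable and contain a predicate symbol of positive arity. Let $X$ be an ordinal or a scattered metrizable space. Then $\QGL_\infty$ is
\begin{itemize}
\item[(a)] weakly complete for $X$ if and only if $\hgt X\geqslant\ck$;
\item[(b)] strongly locally complete for $X$ if and only if $\hgt X>\ck$;
\item[(c)] strongly globally complete for $X$ if and only if $\hgt X\geqslant\omega_1$.
\end{itemize}
If $X$ is an ordinal, $\hgt X$ can be replaced with $X$ in these conditions. Moreover, the logics $L_\alpha$ for $\alpha\leqslant\ck$ are pairwise distinct.
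\end{thm}
\begin{proof}
(a) Let $\alpha<\ck$, and choose $e$ and $m$ with $|m|_{W_e}=\alpha$. Then $\neg\Phi_{e,m}\in L_\alpha$ by (\ref{semantic}) and (\ref{rank}), while $\neg\Phi_{e,m}\notin L_\infty$ by Lemma \ref{coding}(b) and soundness. Thus $L_\alpha\neq L_\infty$, and (a) follows from Theorem \ref{logics}. We also get $L_{\alpha+1}\neq L_\alpha$, which proves the last assertion.

(b) If $\hgt X>\ck$, apply Lemmas \ref{unfold} and \ref{spector} and Proposition \ref{onX} with $\alpha=\ck$. For the converse, let
\[
\Gamma=\{\Diamond\Phi_{e,m}\mid m\text{ is grounded in }W_e\}.
\]
The Kripke models constructed in Lemma \ref{coding}(b) have the same domain and operations. Take their disjoint union and add a root that sees all other worlds. Then $\Gamma$ is true at the root, so $\emptyset;\Gamma\nvdash\bot$. By (\ref{rank}), any world at which $\Gamma$ is true has rank at least $\ck$. Hence $\emptyset;\Gamma\vDash_X\bot$ whenever $\hgt X\leqslant\ck$.

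(c) If $\hgt X\geqslant\omega_1$, apply Lemma \ref{unfold} and Proposition \ref{onX}. If $\hgt X$ is countable, choose $W$ and $m$ with $|m|_W=\hgt X$, and put $\Sigma=\{Q_k\to\Diamond Q_n\mid(k,n)\in W\}$. By Lemma \ref{coding}(c) and soundness, $\Sigma;\Sigma\nvdash\neg Q_m$. On the other hand, suppose that $\Sigma$ is true throughout an open set. The induction used for (\ref{rank}) shows that $Q_m$ can be true in this set only at points of rank at least $|m|_W$. There are no such points in $X$, so $\Sigma;\Sigma\vDash_X\neg Q_m$.

Finally, for an ordinal $X$ and $\gamma>0$, we have $\gamma<\hgt X$ if and only if $\omega^\gamma<X$. Both $\ck$ and $\omega_1$ are fixed points of $\gamma\mapsto\omega^\gamma$, so the conditions on $\hgt X$ and on $X$ agree.
\end{proof}

The assumption on arity is necessary. Without it the language is essentially propositional, and the ordinals $\omega^\omega$ and $\omega^\omega+1$ suffice in (a) and (b) \cite{abashidze,blass,afd}.

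We call an $\infty$-proof \emph{computable} if there is an algorithm which, given a finite binary string, decides whether it is the address of a vertex and, if so, returns the formula and the rule at this vertex.

\begin{thm}[complexity]\label{complexity}
Let $\Omega$ be a computable signature with a predicate symbol of positive arity. The set of theorems of $\QGL_\infty$ is $\Sigma^1_1$-complete. The set of formulas that have a computable $\infty$-proof is $\Sigma^0_3$-complete.
\end{thm}
\begin{proof}
A formula belongs to $L_\infty$ if and only if it belongs to some set $Y$ with $Y\subset\Cl(\Box Y)$. This is a $\Sigma^1_1$ condition. An algorithm describes an $\infty$-proof if and only if it is total, the tree is locally correct, and the main fragment of the subtree above each vertex is finite. This condition is $\Pi^0_2$, which gives the upper bound $\Sigma^0_3$.

Suppose that $m_0,m_1,\dots$ is a $W_e$-path from $m$. By Lemma \ref{coding}(a), the formulas $\Box\neg\Phi_{e,m_{k+1}}\to\neg\Phi_{e,m_k}$ have finite proofs, which can be found by search. So $\neg\Phi_{e,m_k}$ follows from $\neg\Phi_{e,m_{k+1}}$ by ($\mathsf{nec}$) and ($\mathsf{mp}$). Joining these steps gives an $\infty$-proof of $\neg\Phi_{e,m}$, and it is computable if the path is. If there is no path, then $\neg\Phi_{e,m}$ has no $\infty$-proof, by Lemma \ref{coding}(b) and soundness. This proves $\Sigma^1_1$-hardness.

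Now let $J=\{j\mid\exists a\,\forall k\,\exists b\ R(j,a,k,b)\}$ with $R$ decidable. Fix a computable injection $\langle\cdot,\cdot\rangle$ of $\omega\times\omega$ into the positive integers. Let $W_{e(j)}$ consist of all pairs $(0,\langle a,0\rangle)$ and of the pairs $(\langle a,k\rangle,\langle a,k+1\rangle)$ for which $\exists b\,R(j,a,k,b)$. If $j\in J$, there is a computable $W_{e(j)}$-path from $0$. If $j\notin J$, there is no path from $0$. Hence $j\in J$ if and only if $\neg\Phi_{e(j),0}$ has a computable $\infty$-proof.
\end{proof}

In particular, the finitary calculus $\QGL$ is topologically incomplete, and it remains so when all computable $\infty$-proofs are allowed.

\section{Conclusion}

The results above answer the questions of \cite{rs} on global completeness and on complexity. The remaining question there concerns arithmetical semantics, for example with respect to the theory $T$ obtained by adding all true $\Sigma^1_1$-sentences to $\mathsf{ACA}_0$. We observe that $\QGL_\infty$ is not the predicate provability logic of this theory. The reason is a comparison of well-founded trees of the kind used by J. Walsh \cite{walsh}.

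For any $\Sigma^1_1$-sentences $\sigma$ and $\tau$, the theory $T$ proves $\sigma\to\tau$ or $\tau\to\sigma$. This is clear if one of them is true. Otherwise, provably in $\mathsf{ACA}_0$, they assert the existence of paths through two primitive recursive trees, both of which are in fact well-founded. One of the trees has a strictly order-preserving map into the other. The existence of this map is a true $\Sigma^1_1$-sentence, and $\mathsf{ACA}_0$ proves that such a map turns a path into a path.

Provability in $T$ is itself expressed by a $\Sigma^1_1$-formula. Therefore every interpretation of
\[
\Box(\Box p\to\Box q)\vee\Box(\Box q\to\Box p)
\]
is true and equivalent to a $\Sigma^1_1$-sentence, and so is provable in $T$. However, this formula is not a theorem of $\QGL_\infty$. It fails at the root of a Kripke model with two branches of length two, whose endpoints satisfy $p\wedge\neg q$ and $q\wedge\neg p$.

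We leave two problems open. The first is to identify the predicate provability logic of $T$. The second is to determine the uncountable signatures for which $\QGL_\infty$ is strongly \emph{locally} complete for ordinals. The results of \cite{gsz,gz} show that this depends on set theory even in the propositional case.

\end{document}
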